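# Gelfand duality for m-towers of infinite height: reconstruction and a sharp linear threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niemiec proved that unital subhomogeneous C\*-algebras are dual to proper m-towers of finite height. We show that every proper m-tower $T$, of any height, can be reconstructed from the C\*-algebra $C^*(T)$: it is the smallest faithful tower of finite-dimensional representations. Niemiec's stronger conclusion, that all finite-dimensional unital representations of $C^*(T)$ are point evaluations, holds whenever the space of classes of irreducible points of degree $n$ has dimension $O(n)$. No superlinear bound on these dimensions suffices.

## 1. Introduction

### Towers

Throughout, *tower* means a proper m-tower in the sense of [N]. By [N, Proposition 3.18], up to isomorphism this is a space $T=\bigsqcup_{n\ge1}T_n$ such that, for some index set $\Lambda$:

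- $T_n$ is a closed set of tuples of contractions in $M_n^\Lambda$, invariant under simultaneous unitary conjugation $t\mapsto U.t$;
- $s\oplus t\in T$ if and only if $s,t\in T$.

Each $T_n$ is compact. Its points have *degree* $d(t)=n$, and $T_{\le n}=T_1\sqcup\dots\sqcup T_n$. A point is *irreducible* if it is not conjugate to a direct sum. The *height* of $T$ is the supremum of the degrees of its irreducible points.

A *subtower* is a closed invariant subset that is closed under direct sums and summands. A *morphism* is a continuous map preserving degrees, direct sums and the unitary actions. We allow the empty tower and the zero algebra.

A function $f$ with $f(t)\in M_{d(t)}$ is *compatible* if $f(U.t)=Uf(t)U^*$ and $f(s\oplus t)=f(s)\oplus f(t)$. The bounded continuous compatible functions form a unital C\*-algebra $C^*(T)$. Write $\pi_t(f)=f(t)$.

The unital matrix representations of a unital C\*-algebra $A$, with the topology of pointwise convergence, form a tower $\mathfrak X(A)$ [N, Lemma 5.2]. The Gelfand transform $J_A\colon A\to C^*(\mathfrak X(A))$ is given by $J_A(a)(\pi)=\pi(a)$. Call $T$ *reflexive* if $t\mapsto\pi_t$ is an isomorphism of $T$ onto $\mathfrak X(C^*(T))$.

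### Previous results

Extending the description of homogeneous algebras by Fell and Tomiyama–Takesaki, Niemiec proved the following.

**Theorem N** [N, Theorem 1.1]. *If $A$ is unital and subhomogeneous, then $\mathfrak X(A)$ has finite height and $J_A$ is an isomorphism. If $T$ is a tower of finite height, then $C^*(T)$ is subhomogeneous and $T$ is reflexive.*

He also proved a nonunital version [N, Theorem 1.2]. For infinite height, he showed that the algebras of possibly non-proper m-towers are exactly the unital inverse limits of subhomogeneous algebras, and noted that such an m-tower is in general not determined by its algebra [N, Theorem 5.9, Remark 5.12]. For the special class of solid pointed towers he obtained a duality with a different algebra, consisting of functions that vanish at infinity on the closure of the irreducible points [N, Theorem 6.5]. I know of no extension of Theorem N itself beyond finite height.

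Two related results concern the appearance of new finite-dimensional representations. Robert and Rørdam [RR] showed that a product of simple unital infinite-dimensional C\*-algebras can have a character. Vilalta [V] excluded such behaviour for multiplier algebras under hypotheses such as finite nuclear dimension.

### New results

Ideals are closed and two-sided, and $\varprojlim$ denotes the C\*-algebra of bounded coherent sequences. A *layering* of a unital C\*-algebra $A$ is a chain of ideals $A=L_0\supseteq L_1\supseteq\cdots$ such that:

- every irreducible representation of $L_{n-1}/L_n$ has dimension $n$ (this quotient may be zero);
- the natural map $A\to\varprojlim A/L_n$ is an isomorphism.

Unital subhomogeneous algebras have layerings. So do products $\prod_n A_n$ of unital $n$-homogeneous algebras.

A subtower of $\mathfrak X(A)$ is *faithful* if its members separate the points of $A$. For residually finite-dimensional $A$, let $\partial A$ be the intersection of all faithful subtowers. This is an analogue of the Shilov boundary.

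**Theorem A.** *Let $S$ and $T$ be arbitrary towers.*

1. *The map $t\mapsto\pi_t$ is an isomorphism of $T$ onto $\partial C^*(T)$.*
2. *A unital C\*-algebra $A$ is isomorphic to the algebra of a tower if and only if it has a layering. The layering is then unique, and the Gelfand transform $A\to C^*(\partial A)$ is an isomorphism.*
3. *Morphisms $S\to T$ correspond bijectively, by composition, to the unital \*-homomorphisms $C^*(T)\to C^*(S)$ that map $L_n$ into $L_n$ for all $n$. Every \*-isomorphism $C^*(T)\to C^*(S)$ is induced by a unique isomorphism of towers.*

So the one-to-one correspondence between towers and algebras needs no hypothesis on height.

Reflexivity does need a hypothesis. Let $R_n\subseteq T_n$ be the set of reducible points. Let $\dim_nT$ be the supremum of the covering dimensions of the compact subsets of $(T_n\setminus R_n)/U(n)$, with $\dim\varnothing=-1$. Say that $T$ has *linear growth* if $\limsup_n(\dim_nT)/n<\infty$. Finitely many of the numbers $\dim_nT$ may be infinite, so every tower of finite height has linear growth.

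**Theorem B.** *Every tower of linear growth is reflexive. More precisely, for $\delta\colon\mathbb N\to\{0,1,\dots,\infty\}$ the following are equivalent.*

1. $\limsup_n\delta(n)/n<\infty$.
2. *Every tower with $\dim_nT\le\delta(n)$ for all $n$ is reflexive.*
3. *Every metrizable tower with $\dim_nT\le\delta(n)$ for all $n$ is isomorphic to $\mathfrak X(A)$ for some unital C\*-algebra $A$.*

For example, the irreducible $n$-dimensional representations of $C^*(\mathbb Z\wr\mathbb Z)=C(\mathbb T^{\mathbb Z})\rtimes\mathbb Z$ are classified by a shift orbit of least period $n$ and a point of $\mathbb T$. Its tower has $\dim_n=n+1$, and so is reflexive.

Section 7 derives an equivalence of categories involving all unital \*-homomorphisms, the nonunital versions, and a realization theorem by separable algebras.

The proof of Theorem B uses several known ideas. Excluding small representations by orthogonal full elements, and producing characters from Euler classes, follow Robert and Rørdam [RR], who build on Villadsen's method. General-position bounds on eigenvalue multiplicities go back to von Neumann and Wigner; Kessinger and Toms [KT] use them for recursive subhomogeneous algebras. The main new step is Lemma 5. It lets a fixed finite number of functions be extended through infinitely many levels, however the levels are glued.

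## 2. Preliminaries

Besides Theorem N, we use the following case of [N, Theorem 3.8].

**(E)** *Every continuous compatible function on $T_{\le n}$ extends to an element of $C^*(T)$.*

Given $T$, put $B=C^*(T)$. Let $B_n$ be the algebra of continuous compatible functions on $T_{\le n}$. Let $I_n\subseteq B$ be the ideal of functions vanishing on $T_{\le n}$, with $I_0=B$. By (E), $B/I_n=B_n$, and clearly $B=\varprojlim B_n$.

Let $T^{(n)}$ be the set of points all of whose irreducible summands have degree at most $n$. Its $k$th level is a finite union of continuous images of compact spaces $U(k)\times T_{k_1}\times\dots\times T_{k_l}$ with $k_i\le n$. Hence $T^{(n)}$ is a subtower of height at most $n$. In particular, $R_n=T^{(n-1)}_n$ is closed. A compatible function on $T^{(n)}$ is determined by its values on $T_{\le n}$, so (E) gives
$$B/I_n=B_n=C^*(T^{(n)}).\tag{1}$$

**Lemma 1.** *(a) Up to equivalence, the irreducible representations of $B$ annihilating $I_n$ are exactly the $\pi_t$ with $t$ irreducible and $d(t)\le n$.*

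*(b) The members of $\mathfrak X(B)$ that annihilate some $I_n$ form a faithful subtower, and $t\mapsto\pi_t$ is an isomorphism of $T$ onto it.*

*Proof.* The coordinate functions belong to $B$. Hence $t\mapsto\pi_t$ is injective, and $\pi_t$ is irreducible exactly when $t$ is. Now (1) and Theorem N give (a). They also show that the set in (b) is $\{\pi_t:t\in T\}$.

This set is faithful, invariant, and closed under sums and summands. Since each $T_n$ is compact, the set is closed and $t\mapsto\pi_t$ is a homeomorphism onto it. ∎

We identify $T$ with this subtower of $\mathfrak X(B)$.

**Lemma 2.** *Let $S$ be a subtower of $\mathfrak X(A)$, and let $J_n=\bigcap_{\sigma\in S_{\le n}}\ker\sigma$. Every irreducible representation of $A$ annihilating $J_n$ is equivalent to a member of $S_{\le n}$.*

*Proof.* The algebra $A/J_n$ embeds unitally in $\bigoplus_{k\le n}C(S_k,M_k)$. An irreducible representation of a C\*-subalgebra is contained in the restriction of an irreducible representation of the whole algebra [D, 2.10.2]. So the given representation is equivalent to a summand of some $\sigma\in S_{\le n}$. ∎

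## 3. Proof of Theorem A

**Part 1.** Since $T$ is faithful, it suffices to show that every faithful subtower $S\subseteq\mathfrak X(B)$ contains every irreducible point of $T$. Define $J_n$ as in Lemma 2. Then $\bigcap_nJ_n=0$.

An irreducible representation annihilating $J_{n+1}+I_n$ is equivalent to a member of $S$ by Lemma 2, and has dimension at most $n$ by Lemma 1. It therefore annihilates $J_n$. Hence
$$J_n\subseteq J_{n+1}+I_n.\tag{2}$$

Suppose that $t\in T_k$ is irreducible and $\pi_t\notin S$. By Lemma 2 there is a positive $f_k\in J_k$ with $f_k(t)\ne0$. For ideals of a C\*-algebra one has $(J+I)_+=J_++I_+$ [P, 1.5.9]. So (2) gives, inductively, positive elements $f_n\in J_n$ for $n\ge k$ such that
$$0\le f_{n+1}\le f_n,\qquad f_n-f_{n+1}\in I_n.$$

This sequence is bounded, and it is eventually constant on each level of $T$. Its pointwise limit $f$ therefore lies in $B$, and $0\le f\le f_n$ for all $n\ge k$. Ideals are hereditary, so $f\in\bigcap_nJ_n=0$. But $f(t)=f_k(t)\ne0$, a contradiction.

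**Part 2.** By Lemma 1(a), $(I_n)$ is a layering of $C^*(T)$.

Conversely, let $(L_n)$ be a layering of $A$. If an irreducible representation of $A$ annihilates some $L_n$, then its dimension is the least such $n$. Let $T$ be the set of members of $\mathfrak X(A)$ that annihilate some $L_n$. It follows that
$$T_k=\{\pi\in\mathfrak X_k(A):\pi(L_k)=0\}.$$
Thus $T$ is a subtower, and $T^{(n)}=\mathfrak X(A/L_n)$.

The algebra $A/L_n$ is subhomogeneous. By Theorem N and (1), the Gelfand transform induces isomorphisms $A/L_n\to B_n$. Passing to the limit gives an isomorphism $A\to C^*(T)$ that carries $L_n$ onto $I_n$. By part 1, $T=\partial A$. Hence $L_n$ is the common kernel of $(\partial A)_{\le n}$, which proves uniqueness.

**Part 3.** Morphisms preserve degrees, so the homomorphisms they induce preserve the layerings. Conversely, let $\Phi\colon C^*(T)\to C^*(S)$ be unital and preserve the layerings. For $s\in S_n$, the representation $\pi_s\circ\Phi$ annihilates $I_n$. By Lemma 1(b), it equals $\pi_{\tau(s)}$ for a unique $\tau(s)\in T$, and $\tau$ is a morphism. Clearly $\Phi(f)=f\circ\tau$.

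By the uniqueness in part 2, a \*-isomorphism and its inverse both preserve the layerings. ∎

## 4. Perturbations on one level

For a Hermitian matrix $x$, let $\lambda_1(x)\ge\lambda_2(x)\ge\cdots$ be its eigenvalues, counted with multiplicity. We use Weyl's inequality $|\lambda_i(x)-\lambda_i(y)|\le\|x-y\|$.

**Lemma 3.** *Let $L$ be a compact Hausdorff space with $\dim L\le D$, and let $W$ be a finite-dimensional real vector space. Let $\Sigma\subseteq W$ be a closed set that is a smooth image of a manifold of dimension less than $\dim W-D$. Then the maps avoiding $\Sigma$ are open and dense in $C(L,W)$.*

*Proof.* Openness follows from compactness. Using a partition of unity for a fine open cover of multiplicity at most $D+1$, approximate a given map by a map $g$ whose image lies in a finite union $Q$ of affine subspaces of dimension at most $D$. The set of differences $\Sigma-Q$ has Lebesgue measure zero. So $g+w$ avoids $\Sigma$ for arbitrarily small $w\in W$. ∎

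We need two instances.

- **(Σ1)** Consider the Hermitian $\rho\times\rho$ matrices having an eigenvalue of multiplicity at least $q$. This closed set is empty if $q>\rho$. Otherwise it is parametrized by a $q$-dimensional subspace, a real number, and a Hermitian operator on the orthogonal complement. The parameter manifold has dimension
$$2q(\rho-q)+1+(\rho-q)^2=\rho^2-(q^2-1).$$
Lemma 3 applies if $q^2-1>D$.

- **(Σ2)** Consider the non-injective linear maps $\mathbb C^n\to\mathbb C^s$. This closed set is parametrized by a line and a map vanishing on it. The parameter manifold has real dimension
$$2(n-1)(s+1)=2sn-2(s-n+1).$$
Lemma 3 applies if $2(s-n+1)>D$.

For the rest of this section fix a tower $T$ and a level $n$ with $\dim_nT\le D$, where $0\le D<\infty$. Let $E$ be the C\*-algebra of continuous equivariant maps $T_n\to M_n$. Let $E^0$ be the ideal of maps vanishing on $R_n$. Let $K\subseteq T_n\setminus R_n$ be compact and invariant.

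**Lemma 4.** *Let $a\in E$ be positive, and let $q,r$ be positive integers.*

*(a) Suppose that $q^2-1>D$. For a residual set of self-adjoint $y\in E^0$, all nonzero eigenvalues of $a^{1/2}(1+y)a^{1/2}$ have multiplicity less than $q$ at every point of $K$.*

*(b) Suppose that $\operatorname{rank}a\ge q$ on $K$ and that $2(rq-n+1)>D$. Let $x_1,\dots,x_r\in E$. For a residual set of $(z_i)\in(E^0)^r$, the element $\sum_i(x_i+z_i)^*a(x_i+z_i)$ is invertible at every point of $K$.*

*Proof.* The set $\{t\in K:a(t)\neq0\}$ is the union of the countably many compact invariant sets
$$\{t\in K:\lambda_\rho(a(t))\ge1/l,\ \operatorname{rank}a(t)\le\rho\},\qquad 1\le\rho\le n,\quad l\ge1.$$
On each of them the ranges of $a$ form a vector bundle.

The group $PU(n)$ acts freely on $T_n\setminus R_n$, so the orbit map has local sections by Gleason's theorem [G]. Consequently $\{t\in K:a(t)\ne0\}$ is covered by the $U(n)$-saturations of countably many compact sets $L\subseteq K$ such that:

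- $L$ meets each orbit at most once, so that $\dim L\le D$;
- $a$ has constant rank $\rho$ on $L$, and there is a continuous family of isometries $w(t)\colon\mathbb C^\rho\to\mathbb C^n$, $t\in L$, onto the ranges of $a(t)$.

The conclusions are invariant under conjugation. It therefore suffices to show that, on each such $L$, they hold for a dense open set of parameters.

The restriction map $E^0\to C(L,M_n)$ is onto. Indeed, extend a given map equivariantly to the saturation of $L$ and by zero on $R_n$. Then apply Tietze's theorem and average over $U(n)$.

On $L$ put $c=a^{1/2}w$. Then $cc^*=a$, and $c$ has the continuous left inverse $(c^*c)^{-1}c^*$. Hence the continuous affine maps
$$E^0_{\rm sa}\to C(L,(M_\rho)_{\rm sa}),\qquad y\mapsto c^*(1+y)c,$$
$$(E^0)^r\to C(L,M_{r\rho\times n}),\qquad (z_i)\mapsto Z=\big(c^*(x_i+z_i)\big)_{i=1}^r$$
are surjective. They are open by the open mapping theorem, so preimages of dense open sets are dense and open.

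The nonzero eigenvalues of $a^{1/2}(1+y)a^{1/2}$ and $c^*(1+y)c$ agree, with multiplicities. So (a) follows from (Σ1). For (b), we have $\rho\ge q$ and $Z^*Z=\sum_i(x_i+z_i)^*a(x_i+z_i)$, so (Σ2) applies. ∎

For $p<n$ and positive $x\in M_n$, define
$$\tau_p(x)=(x-\lambda_{p+1}(x))_+ .$$
The map $\tau_p$ is continuous and equivariant. The matrix $\tau_p(x)$ has rank at most $p$, and its range lies in that of $x$. If $\operatorname{rank}x\le p$, then $\tau_p(x)=x$.

The next lemma raises ranks on $K$ while keeping orthogonality, an upper bound on the ranks, and the values on $R_n$.

**Lemma 5.** *Let $m\ge2$, $p$ and $q$ be positive integers with*
$$q^2-1>D,\qquad p\ge2q,\qquad m(m+2)p\le n.$$
*Let $a_1,\dots,a_m\in E$ be pairwise orthogonal positive elements of rank at most $p$ everywhere, and let $\varepsilon>0$. Then there are pairwise orthogonal positive elements $a'_j\in a_j+E^0$ such that*
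$$\|a_j'-a_j\|\le4\varepsilon,\qquad \operatorname{rank}a'_j\le p\ \text{ on }T_n,\qquad \operatorname{rank}a'_j\ge q\ \text{ on }K.$$

*Proof.* Choose an invariant continuous function $\eta\colon T_n\to[0,\varepsilon]$ that is positive on $K$ and has support disjoint from $R_n$. Put $V=\{\eta>0\}$ and $\chi(u)=\min(1,\max(0,u))$.

*Step 1: a field with $m$ large eigenspaces.* Apply Lemma 4(a) to $a=1$ and the compact set $\operatorname{supp}\eta$. We obtain $G=1+y$, with $\|y\|<1$, all of whose eigenvalues have multiplicity less than $q$ on $V$.

Put $h=(m+2)p$. For $1\le l<m$, let $\alpha_l=\lambda_{lh-p}(G)$ and $\beta_l=\lambda_{lh}(G)$. The multiplicity bound gives $\alpha_l>\beta_l$ on $V$. Define a continuous equivariant field on $V$ by
$$H_0=1+\sum_{l=1}^{m-1}\chi\Big(\frac{\alpha_l-G}{\alpha_l-\beta_l}\Big).$$

Let $1\le j\le m$ and $(j-1)h<i\le jh-p$. On an eigenvector of $G$ for $\lambda_i(G)$, the $l$th summand acts as $1$ if $l<j$ and as $0$ if $l\ge j$. Therefore
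$$\dim\ker(H_0-j)\ge h-p=(m+1)p\qquad(1\le j\le m).\tag{3}$$

*Step 2: aligning it with the $a_j$.* On $V$ define
$$e_j=\chi(a_j/\eta),\qquad c_j=(a_j-\eta)_+,\qquad e=\sum_je_j,$$
$$H=\sum_jje_j+(1-e)H_0(1-e).$$
We have $e_lc_j=\delta_{lj}c_j$, and hence $Hc_j=jc_j$. Also
$$\ker e\cap\ker(H_0-j)\subseteq\ker(H-j).$$
Since $\operatorname{rank}e\le mp$, inequality (3) gives $\dim\ker(H-j)\ge p$.

Let $\phi_j(u)=\max(0,1-2|u-j|)$. Put
$$g_j=c_j+\eta\,\phi_j(H)\ \text{ on }V,\qquad g_j=a_j\ \text{ off }V.$$
Both $a_j-c_j$ and $\eta\phi_j(H)$ lie between $0$ and $\eta$, so $\|g_j(t)-a_j(t)\|\le\eta(t)$. Thus $g_j$ is continuous and $g_j\in a_j+E^0$.

The relations $\phi_l(H)c_j=\delta_{lj}c_j$, together with $\phi_j\phi_l=0$ for $j\ne l$, show that the $g_j$ are pairwise orthogonal. They are positive and have rank at least $p$ on $K$.

*Step 3: restoring the upper bound.* By Lemma 4(a), choose self-adjoint $y_j\in E^0$ with $\|y_j\|<1$ such that
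$$g'_j=g_j^{1/2}(1+y_j)g_j^{1/2}$$
satisfies $\|g'_j-a_j\|\le2\varepsilon$ and has no nonzero eigenvalue of multiplicity $q$ or more on $K$. The element $g_j'$ is positive and has the same range as $g_j$ at every point.

Put $a'_j=\tau_p(g'_j)$. These elements are pairwise orthogonal, have rank at most $p$, and agree with $a_j$ on $R_n$. Weyl's inequality gives $\lambda_{p+1}(g_j')\le2\varepsilon$, so $\|a_j'-a_j\|\le4\varepsilon$.

On $K$ we have $\lambda_q(g_j')>0$. Moreover $\lambda_q(g'_j)>\lambda_{p+1}(g'_j)$ there, since equality would give a nonzero eigenvalue of multiplicity at least $p+2-q>q$. Hence $\operatorname{rank}a'_j\ge q$ on $K$. ∎

## 5. Linear growth implies reflexivity

In this section, $C\ge0$ is a constant with $\dim_nT\le Cn$ for all large $n$.

**Proposition 6.** *Let $m\ge2$ and $r=\lceil8m^2(1+C)\rceil$. There is $N$ with the following property. For every positive $b\in B$ that equals $1$ on $T_{\le N}$, there are continuous compatible functions $a_1,\dots,a_m,x_1,\dots,x_r$ on $T$, not necessarily bounded, such that:*

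*(i) the $a_j$ are positive and pairwise orthogonal;*

*(ii) $\operatorname{rank}a_j(t)\le d(t)/(2m^2)$ for all $j$ and $t$;*

*(iii) $s_j=b+\sum_{i=1}^rx_i^*a_jx_i$ is invertible at every point, for each $j$.*

*Proof.* Put $p_n=\lfloor n/(2m^2)\rfloor$ and $q_n=\lfloor n/(4m^2)\rfloor$. Choose $N$ such that, for $n>N$,
$$\dim_nT\le Cn,\qquad q_n\ge\frac n{8m^2},\qquad q_n^2-1>Cn.$$
For these $n$ we also have
$$p_n\ge2q_n,\qquad m(m+2)p_n\le2m^2p_n\le n,\qquad 2(rq_n-n+1)\ge2(Cn+1)>Cn.$$
So Lemmas 4 and 5 apply on level $n$, with $D=Cn$, $p=p_n$ and $q=q_n$.

We construct the functions level by level. On $T_{\le N}$ take them all to be zero. Let $n>N$, and suppose that they have been constructed in $B_{n-1}$ and satisfy (i)–(iii) there.

By (E), the restriction $B_n\to B_{n-1}$ is onto. Lift the $x_i$ arbitrarily. Lift the $a_j$ to pairwise orthogonal positive elements; finite families of such elements lift from any quotient of a C\*-algebra [L, Chapter 10]. Conditions (ii) and (iii) pass to direct sums, so they hold on $R_n$.

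Adding an element of $E^0$ on level $n$ preserves compatibility and changes no lower level. We make three changes of this kind.

First, replace $a_j$ on $T_n$ by $\tau_{p_n}(a_j)$. This changes nothing on $R_n$, and now (i) and (ii) hold on $T_n$.

The set of points of $T_n$ where some $s_j$ is singular is compact, invariant, and disjoint from $R_n$. Choose a compact invariant neighbourhood $K$ of this set inside $T_n\setminus R_n$. By compactness there is $\gamma>0$ such that $s_j\ge\gamma$ on $T_n\setminus\operatorname{int}K$ for all $j$.

Second, perturb the $a_j$ by Lemma 5. Take $\varepsilon$ so small that $s_j\ge\gamma/2$ outside $K$ afterwards. Conditions (i) and (ii) persist, and now $\operatorname{rank}a_j\ge q_n$ on $K$.

Third, apply Lemma 4(b) to each $a_j$. By Baire's theorem, the $m$ residual sets have dense intersection. So an arbitrarily small perturbation of $(x_i)$ makes every $s_j$ invertible on $K$. Take it so small that $s_j\ge\gamma/4$ outside $K$.

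Now (i)–(iii) hold on $T_{\le n}$, which completes the induction. ∎

**Proof of Theorem B, (1)⇒(2).** Let $\pi\colon B\to M_k$ be irreducible. Put $m=k+1$, and take $N$ and $r$ from Proposition 6. We claim that $\pi(I_N)=0$.

Otherwise $\pi(I_N)=M_k$, and there is a positive contraction $c\in I_N$ with $\pi(c)=1$. Put $b=(1-2c)_+$ and $b'=(2c-1)_+$. Then
$$b=1\ \text{ on }T_{\le N},\qquad b'b^{1/2}=0,\qquad\pi(b')=1.$$

Apply Proposition 6 to $b$, and define continuous compatible functions
$$v_{ij}=a_j^{1/2}x_is_j^{-1/2},\qquad w_j=b^{1/2}s_j^{-1/2}.$$
They satisfy
$$w_j^*w_j+\sum_{i=1}^rv_{ij}^*v_{ij}=1\qquad(1\le j\le m).\tag{4}$$
In particular they are bounded, so they belong to $B$.

Since $b'w_j=0$ and $\pi(b')=1$, we have $\pi(w_j)=0$. By (4), for each $j$ there is an index $i(j)$ with $\pi(v_{i(j),j})\ne0$. By (i), $v_{ij}^*v_{i'l}=0$ whenever $j\ne l$. We have found $k+1$ nonzero operators on $\mathbb C^k$ with pairwise orthogonal ranges. This is impossible, and the claim follows.

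Every member of $\mathfrak X(B)$ is a finite direct sum of irreducible representations, so it annihilates some $I_n$. By Lemma 1(b), $T$ is reflexive. ∎

The implication (2)⇒(3) follows by taking $A=C^*(T)$.

## 6. Sharpness

**Proof of Theorem B, (3)⇒(1).** Suppose that $\limsup\delta(n)/n=\infty$. Choose $2\le n_1<n_2<\cdots$ with $\delta(n_r)\ge2rn_r$. Let
$$X_r=\mathbb{CP}^{\,r(n_r-1)}.$$
Let $\mathcal E_r$ be the direct sum of $n_r-1$ copies of the hyperplane line bundle over $X_r$, with a Hermitian metric. Let $\mathbf 1$ be the trivial line bundle, with unit section $\xi$. Put
$$A_r=\Gamma\big(\operatorname{End}(\mathbf 1\oplus\mathcal E_r)\big),\qquad A=\prod_rA_r.$$

The algebra $A_r$ is $n_r$-homogeneous, so the ideals $L_n=\prod_{n_r>n}A_r$ form a layering of $A$. By Theorem A and its proof, $A=C^*(T)$ for the tower with levels $T_n=\mathfrak X_n(A/L_n)$.

This tower is metrizable, because each $A/L_n$ is separable. Its irreducible points have the degrees $n_r$, and those of degree $n_r$ have orbit space $X_r$. Since $\dim X_r=2r(n_r-1)$, we have $\dim_nT\le\delta(n)$ for all $n$. Also $T_1=\varnothing$.

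We show that $A$ nevertheless has a character. Let $F$ be a nonempty finite set of self-adjoint elements of $A$, and put $r=|F|$. Let $Q$ be the orthogonal projection of $\mathbf 1\oplus\mathcal E_r$ onto $\mathcal E_r$. Write $f_r$ for the $r$th coordinate of $f\in A$. Then $(Qf_r\xi)_{f\in F}$ is a section of $\mathcal E_r^{\oplus r}$.

The top Chern class of this bundle is $u^{r(n_r-1)}\ne0$, where $u$ is the hyperplane class. So the section vanishes at some $x\in X_r$. This means that $\xi(x)$ is an eigenvector of $f_r(x)$ for every $f\in F$. The state $\varphi_F(g)=\langle g_r(x)\xi(x),\xi(x)\rangle$ therefore satisfies
$$\varphi_F(gf)=\varphi_F(g)\varphi_F(f)\qquad(g\in A,\ f\in F).$$
Any weak\* cluster point $\varphi$ of the net $(\varphi_F)$ is a character of $A$.

Suppose that $T\cong\mathfrak X(A')$ for a unital C\*-algebra $A'$. Composing the unital homomorphism $J_{A'}\colon A'\to C^*(T)=A$ with $\varphi$ gives a character of $A'$. This contradicts $T_1=\varnothing$. Hence (3) fails. ∎

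## 7. Consequences

Let $K_n(A)$ be the common kernel of all representations of $A$ of dimension at most $n$, with $K_0(A)=A$. Call a unital algebra $A$ *matricially complete* if $A\to\varprojlim A/K_n(A)$ is an isomorphism.

**Corollary 7.** *The Gelfand transform $J_A$ is an isomorphism if and only if $A$ is matricially complete. The functors $C^*$ and $\mathfrak X$ give a contravariant equivalence between:*

- *towers of linear growth, with all morphisms;*
- *matricially complete algebras $A$ such that $\mathfrak X(A)$ has linear growth, with all unital \*-homomorphisms.*

*Proof.* If $J_A$ is an isomorphism, it carries $K_n(A)$ onto $I_n$, so $A$ is matricially complete. Conversely, if $A$ is matricially complete, Lemma 2 with $S=\mathfrak X(A)$ shows that $(K_n(A))$ is a layering. The tower attached to this layering in Section 3 is all of $\mathfrak X(A)$, so $J_A$ is an isomorphism.

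If $T$ has linear growth, it is reflexive by Theorem B. Hence $K_n(C^*(T))=I_n$, and $C^*(T)$ belongs to the second category. The natural maps $J_A$ and $t\mapsto\pi_t$ are thus isomorphisms on the two categories. ∎

A *pointed tower* is a pair $(T,\kappa)$ with $\kappa\in T_1$. Its algebra is $C^*(T,\kappa)=\ker\pi_\kappa$. The next result extends the reconstruction statement of [N, Theorem 1.2].

**Corollary 8.** *Let $(T,\kappa)$ and $(S,\kappa')$ be pointed towers.*

1. *Every \*-isomorphism $C^*(T,\kappa)\to C^*(S,\kappa')$ is induced by a unique isomorphism of pointed towers.*
2. *If $T$ has linear growth, every matrix representation of $C^*(T,\kappa)$, possibly degenerate, is evaluation at a unique point. Moreover, every \*-homomorphism $C^*(T,\kappa)\to C^*(S,\kappa')$ is induced by a unique pointed morphism.*

*The growth condition in (2) cannot be replaced by any bound $\dim_nT\le\delta(n)$ with $\delta\ge0$ and $\limsup\delta(n)/n=\infty$.*

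*Proof.* The algebra $C^*(T)$ is obtained from $C^*(T,\kappa)$ by adjoining a unit. So representations and homomorphisms extend uniquely to unital ones. The extension $\tilde\Phi$ of a homomorphism into $C^*(S,\kappa')$ satisfies $\pi_{\kappa'}\circ\tilde\Phi=\pi_\kappa$. Now apply Theorems A and B.

For the last assertion, take the tower of $A\oplus\mathbb C$, with $A$ as in Section 6, pointed by the second coordinate. The character $\varphi$ of $A$ is not an evaluation. ∎

**Corollary 9.** *Every metrizable tower of linear growth is isomorphic to $\mathfrak X(A)$ for a separable, unital, residually finite-dimensional C\*-algebra $A$.*

*Proof.* Each $B_n$ is separable, and $K_n(B)=I_n$ by Theorem B.

In any C\*-algebra, $K_n$ is the ideal generated by the values of the standard polynomial of degree $2n$ (see [B, IV.1.4]). Hence $K_n$ is monotone under inclusion of subalgebras. Also, every separable subset of $K_n(B)$ lies in $K_n(A')$ for some separable subalgebra $A'\subseteq B$.

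Choose a separable unital subalgebra $A^{(1)}\subseteq B$ that maps onto every $B_n$. Inductively choose separable subalgebras $A^{(l+1)}\supseteq A^{(l)}$ such that
$$A^{(l)}\cap I_n\subseteq K_n(A^{(l+1)})\quad\text{for all }n.$$
Let $A$ be the closure of their union. Then
$$A\cap I_n=\overline{\textstyle\bigcup_l(A^{(l)}\cap I_n)}\subseteq K_n(A).$$

So every $n$-dimensional representation of $A$ factors through $A/(A\cap I_n)=B_n$. Restriction $T_n=\mathfrak X_n(B)\to\mathfrak X_n(A)$ is therefore a continuous bijection of compact Hausdorff spaces. These maps form an isomorphism of towers. Finally, $A$ is residually finite-dimensional because it is a subalgebra of $B$. ∎

Theorem B is sharp as a statement about dimension bounds. It does not say that every tower of superlinear growth fails to be reflexive. In particular, I do not know whether $\mathfrak X(C^*(F_2))$, which has quadratic growth, is reflexive. Theorem A applies to it regardless.
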